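\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\begin{document}

\title[Split BN-pairs over division rings]{Split BN-pairs in classical groups\\ over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
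We determine the irreducible split spherical BN-pairs of classical groups over a division ring $D$ with infinite center, where $D$ may have infinite dimension over its center. Normal subgroups of $D^\times$ and of unitary groups of anisotropic hermitian forms have only the trivial one. The elementary group of an isotropic space has only one non-trivial one, the natural one. This carries the converse of the Borel--Tits theorem, conjectured for algebraic groups by Caprace and Marquis, over to classical groups that are not algebraic.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Armand Borel and Jacques Tits \cite{BT}, the group of rational points of a reductive algebraic group has a \emph{spherical BN-pair}, in which $B$ is a minimal parabolic subgroup. This BN-pair is \emph{split}: the group $B$ is the semidirect product of a nilpotent normal subgroup and the pointwise stabilizer of an apartment. It is \emph{trivial}, i.e., $B$ is the whole group, exactly when the group is anisotropic.

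Pierre-Emmanuel Caprace and Timoth\'ee Marquis \cite{CM} conjectured a converse: an anisotropic group has no non-trivial split spherical BN-pair at all. They proved this up to finite index over perfect fields and over local fields. After further work by Peter Abramenko and Matthew Zaremsky \cite{AZ}, Gopal Prasad \cite{Pra} showed, under mild conditions, that such BN-pairs in reductive groups always come from parabolic subgroups.

Algebraic groups are not the only source of spherical buildings. The classification in \cite{Tits} also contains the classical groups over division rings of \emph{infinite} dimension over their center. For these groups there is no Zariski topology and no Jordan decomposition, and the results above do not apply. As far as we know, it has been open whether the converse holds for them, even for the multiplicative group of a division ring.

We prove that it does, in every characteristic, when the center is infinite. The terminology is explained in Section~\ref{sec:prelim}.

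\begin{maintheorem}
Let $V$ be a finite-dimensional vector space over a division ring $D$ with infinite center. Let $\Gamma$ be $\GL(V)$ or the isometry group of a non-degenerate pseudo-quadratic form on $V$. Let $G$ be a normal subgroup of $\Gamma$, and let $(B,N)$ be an irreducible spherical BN-pair of $G$ that is split modulo scalars.
\begin{enumerate}
\item If $B$ has infinite index in $G$, then $B$ stabilizes a singular subspace of $V$ (Theorem~\ref{thm:singular}).
\item If $\Gamma$ is $D^\times$, or if the hermitian form on $V$ is anisotropic, then $B=G$ (Theorem~\ref{thm:anisotropic}).
\item If $G$ is the elementary group of an isotropic space and $B\neq G$, then $B$ is the stabilizer of a chamber of the natural building of $G$ (Theorem~\ref{thm:isotropic}).
\end{enumerate}
\end{maintheorem}

The splitting is essential. The multiplicative group of a Mal'cev--Neumann division ring can map onto a free group of any rank, and it then inherits the BN-pairs of all quotients of that free group.

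Split BN-pairs of rank at least $2$ have been classified by Katrin Tent, Hendrik Van Maldeghem, Tom De Medts and Fabienne Haot \cite{TVM,Tent,DHTV}. In rank one they correspond to Moufang sets with nilpotent root groups, and our proof does not assume any classification of those. We show that a counterexample of rank one has abelian root groups, and then apply a theorem of Yoav Segev \cite{Seg}.

For division rings of infinite dimension, the closest earlier results belong to the isomorphism theory of the classical groups; see \cite{HO,Pet}. That theory compares two BN-pairs which are both known beforehand to be classical.

Our substitute for the Zariski topology is the family of Cayley transforms $(1+tx)(1+tx^{-1})^{-1}$ of an element $x\in\Gamma$, with $t$ central. They normalize $G$ and commute with everything that commutes with $x$. For suitable $x$, nilpotency then gives commutator identities depending on $t$, and we differentiate these at $t=0$. Linearizing a rational identity by means of a central parameter goes back to Amitsur \cite{Ami}. Cayley transforms were used for invariance problems in division rings by Herstein \cite{Her}.

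\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology and states the known results that we use. The linearization is carried out in Section~\ref{sec:lin}. We apply it to rank one in Section~\ref{sec:one} and to higher rank in Section~\ref{sec:higher}, which ends with the proof of (i). Parts (ii) and (iii) are proved in Sections~\ref{sec:aniso} and~\ref{sec:iso}.

\subsection{Assumptions}

The center $k$ of $D$ is always infinite, and $V$ is a right vector space over $D$ of finite dimension $n\geq 1$. All non-trivial BN-pairs are spherical and irreducible. We do not treat finite centers or reducible BN-pairs. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and ``almost all'' means all but finitely many.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical groups}

We use the framework of form parameters from \cite{HO}. After scaling the form, it includes the symplectic, orthogonal and unitary groups in all characteristics.

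\begin{definition}
In the \emph{linear case}, we set $\Gamma=\GL(V)$ and $k_0=k$.

In the \emph{unitary case}, we are given an involution $*$ of $D$ (possibly trivial), a sign $\epsilon$, and an additive subgroup $\Lambda$ of $D$ such that
\[ \{a-\epsilon a^*\mid a\in D\}\subseteq\Lambda\subseteq\{a\in D\mid a^*=-\epsilon a\},\qquad a^*\Lambda a\subseteq \Lambda\ \text{ for all } a\in D. \]
The space $V$ carries a non-degenerate $\epsilon$-hermitian form $\beta$ and a map $q\colon V\to D/\Lambda$ with
\[ q(va)=a^*q(v)a,\qquad q(v+w)=q(v)+q(w)+\beta(v,w), \]
and $\beta(v,v)=a+\epsilon a^*$ for $a\in q(v)$. We let $\Gamma$ be the group of linear maps preserving $\beta$ and $q$, and $k_0$ the fixed field of $*$ in $k$.

In both cases $k_0$ is infinite. A \emph{scalar} is an element of $k\subseteq\End_D(V)$.
\end{definition}

\begin{definition}
In the unitary case, a subspace $W\neq 0$ is \emph{null} if $\beta(W,W)=0$, and \emph{singular} if in addition $q(W)=0$. In the linear case, both words mean that $0\neq W\neq V$. The two notions can differ only in characteristic $2$.

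We call $V$ \emph{isotropic} if it has a singular subspace. Here we exclude the hyperbolic orthogonal spaces ($\Lambda=0$) of dimension $2$ and $4$, which have no irreducible building.
\end{definition}

\begin{remark}\label{rem:classical}
We will use the following standard facts; see \cite[Chapters 2 and 6]{HO} and \cite[Chapters 6--8]{Tits}. As $D$ is infinite, there are no small exceptions.

The group $\Gamma$ acts irreducibly on $V$. If $V$ is isotropic, then its \emph{elementary group} is generated by the transvections in the linear case, and by the Eichler transformations in the unitary case. It is a perfect normal subgroup of $\Gamma$, and modulo its center, which consists of scalars, it is an infinite simple group. It has a split BN-pair whose building, the \emph{natural building}, is formed by the singular subspaces of $V$. The stabilizer of a singular subspace is a proper parabolic subgroup.
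\end{remark}

\begin{lemma}\label{lem:finite}
Let $A\leq\GL(V)$ be abelian of finite exponent $m$. If the $k$-algebra spanned by $A$ is reduced, for instance if $\Char k\nmid m$, then $A$ is finite.
\end{lemma}
\begin{proof}
A finite subgroup of $A$ spans a product of fields. There are at most $n$ factors, because $\End_D(V)$ has at most $n$ non-zero orthogonal idempotents. So every finite subgroup has order at most $m^n$.
\end{proof}

\subsection{Split BN-pairs}

We refer to \cite{AB} for buildings and BN-pairs.

\begin{definition}\label{def:split}
Let $(B,N)$ be a BN-pair of a group $G\leq\Gamma$, with building $\Delta$, and let $C$ be the chamber fixed by $B$. The BN-pair is \emph{split modulo scalars} if $B$ has a nilpotent normal subgroup $U$ which acts transitively on the chambers opposite $C$, with a stabilizer $Z$ consisting of scalars.
\end{definition}

For $Z=1$ this is the usual notion of a split BN-pair. A split BN-pair of the quotient of $G$ by a group of scalars pulls back to a BN-pair as in Definition~\ref{def:split}. Hence our results also cover the projective groups.

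\begin{notation}\label{not}
From now on, $G$ is a normal subgroup of $\Gamma$, and $B\neq G$, $\Delta$, $C$, $U$ and $Z$ are as in Definition~\ref{def:split}. We let $K$ be the kernel of the action of $G$ on $\Delta$, and we denote images in $G/K$ by a bar. We set $E=\langle U^g\mid g\in G\rangle$.
\end{notation}

\begin{lemma}\label{lem:basic}
The only chamber fixed by $U$ is $C$, and hence $N_G(U)=B$. Moreover, $K\cap U=Z$ and $[K,E]\leq Z$. In particular, the preimage in $E$ of a nilpotent subgroup of $\overline E$ is nilpotent.
\end{lemma}
\begin{proof}
The group $U$ is transitive on the apartments containing $C$, and therefore on the chambers at any given Weyl distance from $C$. Since $\Delta$ is thick, the first claim follows. The group $Z$ is central and fixes $C$, so $K\cap U=Z$. As $K$ and $U$ are normal in $B$, we get $[K,U]\leq Z$. Conjugating gives $[K,E]\leq Z$.
\end{proof}

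\subsection{Moufang sets and Moufang buildings}

If $\Delta$ has rank one, then the conjugates of $\overline U$ are the root groups of a Moufang set, whose little projective group is $\overline E$.

\begin{theorem}\label{thm:rankone}
Consider an infinite Moufang set with abelian root groups and little projective group $L$. Let $A$ be the root group at a point $\infty$, and let $H$ be the stabilizer in $L$ of $\infty$ and a second point. Then one of the following holds.
\begin{enumerate}[\rm (a)]
\item $L$ is the group of maps $x\mapsto ax+b$ of a commutative field, and $A$ consists of the maps $x\mapsto ax$.
\item $A$ has prime exponent and $[A,H]=A$.
\item $A$ is torsion-free, and some $h\in H$ satisfies $a^h=a^4$ for all $a\in A$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $H=1$, then $L$ is doubly transitive with abelian point stabilizers, and (a) holds by \cite{KKP}. Otherwise the Moufang set is special by \cite{Seg}. Then $A$ has prime exponent or (c) holds, by \cite[Proposition~4.6]{DS}. The equality $[A,H]=A$ for special Moufang sets with $|A|>3$ is proved in \cite{DST}.
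\end{proof}

\begin{theorem}\label{thm:higher}
Suppose that $\Delta$ is infinite of rank at least $2$. Then $\Delta$ is Moufang, and $\overline U$ is generated by the root groups of the roots containing $C$ in a fixed apartment. Write $\overline U_s$ for the root group of a simple root $s$. Then:
\begin{enumerate}[\rm (a)]
\item every $\overline U_s$ is infinite;
\item if $r$ and $s$ are adjacent in the diagram, then no non-trivial element of $\overline U_r$ commutes with a non-trivial element of $\overline U_s$;
\item the group induced by $\langle \overline U_s,\overline U_{-s}\rangle$ on the $s$-panel of $C$ is not sharply $2$-transitive, so some element of $\langle \overline U_s,\overline U_{-s}\rangle$ fixes the apartment pointwise and acts non-trivially on $\overline U_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion holds for every irreducible spherical BN-pair of rank at least $2$ with a nilpotent splitting; see \cite{DHTV}. The others hold in every infinite irreducible Moufang spherical building of rank at least $2$, and they can be checked in residues of rank $2$. Part (b) follows from \cite[(6.4)]{TW}. Parts (a) and (c) are read off from the classification of Moufang polygons and the description of their tori; see \cite[Chapters 16, 17 and 33]{TW}.
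\end{proof}

\section{Linearization of commutator identities}\label{sec:lin}

We first introduce the Cayley transforms and show that identities between them may be differentiated.

\begin{lemma}\label{lem:cayley}
Let $x\in\Gamma$. For almost all $t\in k_0$, the element
\[ c_t(x):=(1+tx)(1+tx^{-1})^{-1} \]
is defined and lies in $\Gamma$. We have $c_t(x)^{-1}=c_t(x^{-1})$ and $c_t(x)^y=c_t(x^y)$ for all $y\in\Gamma$.
\end{lemma}
\begin{proof}
Eigenspaces for distinct central eigenvalues are independent, so $a=1+tx$ and $b=1+tx^{-1}$ are invertible for almost all $t$. They commute, and the two formulas follow.

In the unitary case, $a$ and $b$ are adjoint to each other, so $\beta(av,aw)=\beta(bv,bw)$. Set $d=\beta(v,xv)t$. Then $\beta(v,x^{-1}v)t=\epsilon d^*$, and hence
\[ q(av)=q(v)+q(vt)+d,\qquad q(bv)=q(v)+q(vt)+\epsilon d^*. \]
These agree because $d-\epsilon d^*\in\Lambda$. So $ab^{-1}\in\Gamma$.
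\end{proof}

\begin{lemma}\label{lem:diff}
Let $x_1,\dots,x_r\in\Gamma$. If $c_t(x_1)\cdots c_t(x_r)=1$ for infinitely many $t\in k_0$, then $\sum_{i=1}^r (x_i-x_i^{-1})=0$.
\end{lemma}
\begin{proof}
Identify $V$ with $D^n$, and let $X$ be a central indeterminate. The Ore domain $D[X]$ has a division ring of fractions $D(X)\subseteq D(\!(X)\!)$. The matrices $1+Xx_i^{-1}$ are invertible over $D[[X]]$, and hence also over $D(X)$.

Let $v\in V$ and set $v_r=v$. For $i=r,\dots,1$, define $w_i,v_{i-1}\in D(X)^n$ by
\[ (1+Xx_i^{-1})w_i=v_i,\qquad v_{i-1}=(1+Xx_i)w_i. \]
Choose $0\neq p\in D[X]$ such that all $w_ip$, and hence all $v_ip$, lie in $D[X]^n$. Multiply the equations by $p$ on the right and evaluate at $X=t$, which is allowed because $t$ is central. For infinitely many $t$ we obtain
\[ (v_0p)(t)=c_t(x_1)\cdots c_t(x_r)\,v\,p(t)=v\,p(t). \]
A non-zero polynomial has only finitely many central roots. So $v_0p=vp$, and $v_0=v$.

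This shows that $c_X(x_1)\cdots c_X(x_r)=1$ as matrices over $D[[X]]$. Now compare the coefficients of $X$.
\end{proof}

\begin{definition}
Let $Y$ be a nilpotent subgroup of $\Gamma$. An element $x\in\Gamma$ is \emph{adapted to $Y$} if $Y$ is normal in a subgroup $M\leq\Gamma$ that is normalized by $c_t(x)$ for almost all $t\in k_0$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $x$ be adapted to $Y$, let $y\in Y$, and set $\zeta=[x,y]$ and $W=\im(\zeta-1)$. Suppose that $\zeta$ commutes with $y$ and that $V=\ker(\zeta-1)\oplus W$. Then $\zeta^x=\zeta^{-1}$, the subspace $W$ is $x$-invariant, and $x^2=1$ on $W$.
\end{lemma}
\begin{proof}
Let $Y$ have class $d$, and let $f=c_t(x)$ normalize $M$. Then $Y$ and $Y^f$ are normal in $M$, so $YY^f$ has class at most $2d$ by Fitting's theorem. This group contains $y$ and $[f,y]$. Hence the iterated commutator $[f,y,\dots,y]$ with $m$ entries $y$ is trivial for all $m>2d$.

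This commutator is a product of elements $c_t(x^{y^j})^{\pm1}$, in which the exponents for a given $j$ add up to $(-1)^{m-j}\binom mj$. Since $x^{y^j}=x\zeta^j$, Lemma~\ref{lem:diff} yields
\begin{equation}\label{eq:key}
x(\zeta-1)^m=(\zeta^{-1}-1)^m x^{-1}\qquad\text{for all } m>2d.
\end{equation}
Both $(\zeta-1)^m$ and $(\zeta^{-1}-1)^m$ have kernel $\ker(\zeta-1)$ and image $W$. Comparing kernels and images in \eqref{eq:key}, we see that $x$ stabilizes these two subspaces. Using \eqref{eq:key} for $m$ and $m+1$, we get
\[ x(\zeta-1)^{m+1}=(\zeta^{-1}-1)\,x\,(\zeta-1)^m, \]
so $x\zeta=\zeta^{-1}x$ on $W$. The same holds trivially on $\ker(\zeta-1)$, so $x$ inverts $\zeta$. Now \eqref{eq:key} reads $x(\zeta-1)^m=x^{-1}(\zeta-1)^m$, which says that $x^2=1$ on $W$.
\end{proof}

The decomposition of $V$ required in Lemma~\ref{lem:key} will come from the following assumption.

\begin{assumption}\label{ass}
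The group $B$ stabilizes no null subspace of $V$.
\end{assumption}

\begin{lemma}\label{lem:ss}
Under Assumption~\ref{ass}, let $A\leq\Gamma$ be abelian and normalized by $B$. Then:
\begin{enumerate}
\item $V=\ker(\zeta-1)\oplus\im(\zeta-1)$ for all $\zeta\in A$; in particular, $A$ has no non-trivial unipotent elements;
\item every subgroup of $A$ of finite exponent is finite.
\end{enumerate}
If $V$ has no null subspace at all, then the same holds for every abelian $A\leq\Gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the double centralizer of $A$ in $\End_D(V)$. It is a commutative $k$-algebra, normalized by $B$ and, in the unitary case, closed under adjoints. Its nilradical $\mathfrak n$ consists of commuting nilpotent endomorphisms of $V$, so it is nilpotent.

Suppose that $\mathfrak n\neq 0$, and choose $j\geq1$ maximal with $\mathfrak n^j\neq0$. Then $W=\mathfrak n^jV$ is a non-zero proper $B$-invariant subspace. In the unitary case it is null, because $\mathfrak n$ is closed under adjoints and $\mathfrak n^{2j}=0$. This contradiction shows that $\mathcal A$ is reduced. (If $V$ has no null subspace, the invariance under $B$ is not needed.)

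Part (ii) now follows from Lemma~\ref{lem:finite}. For (i), let $e$ be the projection onto $\ker(\zeta-1)^n$ along $\im(\zeta-1)^n$. It commutes with everything that commutes with $\zeta$, so $e\in\mathcal A$. The element $(\zeta-1)e$ is nilpotent, and hence zero.
\end{proof}

\begin{proposition}\label{prop:key}
Under Assumption~\ref{ass}, let $Y\leq\Gamma$ be nilpotent, and let $Y_0\leq Y$ be normalized by $B$.
\begin{enumerate}
\item If $x$ is adapted to $Y$ and $[x,y]$ is a scalar different from $1$ for some $y\in Y$, then $[x,y]=-1$ and $x^2=1$.
\item If all elements of $Y_0$ are adapted to $Y$, then $Y_0$ is abelian.
\item If $Y_0$ is abelian and $x\in B$ is adapted to $Y$, then $x$ inverts $[x,y]$ for all $y\in Y_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is the case $W=V$ of Lemma~\ref{lem:key}. In (iii) we have $[x,y]\in Y_0$, so Lemma~\ref{lem:key} applies by Lemma~\ref{lem:ss}(i).

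For (ii), let $x\in Y_0$, and let $y$ lie in the second center of $Y_0$. Then $\zeta=[x,y]$ lies in the center of $Y_0$, to which Lemma~\ref{lem:ss} applies. The pairs $(x,y)$, $(y,x)$ and $(yx,y)$ have commutators $\zeta$, $\zeta^{-1}$ and $\zeta$. So Lemma~\ref{lem:key} gives $x^2=y^2=(yx)^2=1$ on $W=\im(\zeta-1)$. Hence $x$ and $y$ commute on $W$, and $\zeta=1$. The second center of $Y_0$ thus equals its center, and $Y_0$ is abelian.
\end{proof}

\section{BN-pairs of rank one}\label{sec:one}

In this section, $\Delta$ is infinite of rank one. We regard it as a set on which $G$ acts doubly transitively. Every element of $U\setminus Z$ has $C$ as its only fixed point.

\begin{lemma}\label{lem:abelian}
Under Assumption~\ref{ass}, the group $U$ is abelian.
\end{lemma}
\begin{proof}
Let $A/Z$ be the center of $U/Z$, so that $A\neq Z$. For $a\in A\setminus Z$, set
\[ M_a=\{g\in G\mid [a,g]\in Z\}. \]
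This group contains $U$ and fixes the unique fixed point of $a$, so $U$ is normal in $M_a$. As $G$ is normal in $\Gamma$, every element of $\Gamma$ commuting with $a$ normalizes $M_a$. Hence every $x\in\Gamma$ that commutes with $a$ is adapted to $U$. By Proposition~\ref{prop:key}(ii), it therefore suffices to show that $U$ centralizes $A$.

Each $a\in A\setminus Z$ is itself adapted to $U$, so $[A,U]\leq\{\pm1\}$ by Proposition~\ref{prop:key}(i). Suppose that some $y\in U$ does not centralize $A$. Then $\Char k\neq2$, the subgroup $A_1=C_A(y)$ has index $2$ in $A$, and all $a\in A\setminus A_1$ are involutions. Such an $a$ inverts every $b\in A_1$, so $b^{-2}=[b,a]=\pm1$. Thus $A$ has exponent dividing $4$.

Since $A$ contains the center of the nilpotent group $U$, it follows that $U$ is a $2$-group of finite exponent. A maximal abelian normal subgroup of $U$ is finite by Lemma~\ref{lem:finite}, and it is its own centralizer in $U$. So $U$ is finite, a contradiction.
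\end{proof}

\begin{proposition}\label{prop:one}
The group $B$ stabilizes a null subspace.
\end{proposition}
\begin{proof}
Suppose that Assumption~\ref{ass} holds. Then $U$ is abelian, and we rule out the three cases of Theorem~\ref{thm:rankone} in turn.

\emph{Case} (a). Let $Y$ be the preimage in $E$ of the group of translations. It is normal in $G$, and it is nilpotent by Lemma~\ref{lem:basic}. Taking $M=G$, we see that every element of $\Gamma$ is adapted to $Y$. By Proposition~\ref{prop:key}, the group $Y$ is abelian and $x$ inverts $[x,y]$ for all $x\in U$ and $y\in Y$. This is false if $\overline x$ is multiplication by an element different from $\pm1$ and $\overline y\neq1$.

\emph{Case} (b). Let $p$ be the exponent of $U/Z$. For $u\in U$ and $b\in B$ we have $[u,b]^p=[u^p,b]=1$. So $[U,B]$ has exponent dividing $p$, and it is finite by Lemma~\ref{lem:ss}(ii). But it maps onto the infinite group $U/Z$.

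\emph{Case} (c). Choose $h\in E\cap B$ with $u^h\in u^4Z$ for all $u\in U$. Let $a\in U\setminus Z$, write $a^h=a^4z$, and set $g=a^3z$. Then $g$ has infinite order, and $g^h=a^{12}z^4=g^4$. We claim that $g$ is algebraic over $k$.

The element $f=c_t(g)$ centralizes $U$ and normalizes $G$, so it normalizes $B=N_G(U)$. Identify $\Delta$ with the set of $G$-conjugates of $B$. Then $\langle G,f\rangle$ acts on $\Delta$, and $f$ fixes $C$. Since $U/Z$ is abelian and regular on $\Delta\setminus\{C\}$, the element $f$ induces the same permutation as some element of $U$. Consequently,
\[ \ell:=f^{-4}f^h \]
acts trivially on $\Delta$. It also centralizes $U$.

For $\gamma\in G$ we have $[\gamma,\ell]\in K$. By Lemma~\ref{lem:basic}, it follows that
\[ (u^\gamma)^\ell=(u^\gamma)^{[\gamma,\ell]}\in u^\gamma Z\qquad\text{for all } u\in U. \]
So $[\ell,E]\leq Z$, and in particular $[[\ell,h],h]=1$ for almost all $t$. Since $f^{h^j}=c_t(g^{4^j})$, Lemma~\ref{lem:diff} gives
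\[ \sum_{j=0}^3 m_j\bigl(g^{4^j}-g^{-4^j}\bigr)=0,\qquad\text{where }\ \sum_{j=0}^3 m_jX^j=(X-1)^2(X-4). \]
As $m_3=1$, this proves the claim.

The conjugate elements $g$ and $g^4$ have the same minimal polynomial over $k$. Its roots are non-zero and are permuted by the fourth power map, so they are roots of unity. Hence some positive power of $g$ is unipotent. By Lemma~\ref{lem:ss}(i) this power is trivial, although $g$ has infinite order.
\end{proof}

\section{BN-pairs of higher rank}\label{sec:higher}

In higher rank, the contradiction comes from the commutators of two adjacent root groups.

\begin{proposition}\label{prop:higher}
If $\Delta$ is infinite of rank at least $2$, then $B$ stabilizes a null subspace.
\end{proposition}
\begin{proof}
Suppose that Assumption~\ref{ass} holds. We use Theorem~\ref{thm:higher}, and we write $U_s$ for the preimage of $\overline U_s$ in $U$.

Let $A/Z$ be the last non-trivial term of the lower central series of the non-abelian group $U/Z$. Then $A\leq[U,U]Z$ and $[A,U]\leq Z$. For $a\in A$, the map $u\mapsto[a,u]$ is a homomorphism from $U$ to $Z$. So $A$ centralizes $[U,U]$, and $A$ is abelian.

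Set $Q=N_G(A)$. This is a parabolic subgroup containing $B$, say of type $J$. It is proper, because $A$ fixes $C$ and is not contained in $K$. Let $Y$ be the preimage in $E$ of the unipotent radical of $\overline Q$. By Lemma~\ref{lem:basic}, $Y$ is a nilpotent normal subgroup of $Q$ and $[A,Y]\leq Z$. It contains $U_s$ for all $s\notin J$. Taking $M=Q$, we see that
\begin{equation}\label{eq:adapted}
\text{every element of $C_\Gamma(A)$ is adapted to $Y$.}
\end{equation}

By \eqref{eq:adapted} and Proposition~\ref{prop:key}(ii), the group $Y_0=C_Y(A)$ is abelian. It has finite index in $Y$. Indeed, if some $y\in Y$ does not centralize $A$, then all elements of $A\setminus C_A(y)$ are involutions by Proposition~\ref{prop:key}(i). In that case $A$ has exponent $2$, and it is finite by Lemma~\ref{lem:ss}(ii).

Choose a simple root $s\notin J$ and a simple root $r$ adjacent to $s$. We claim that some $x\in U_r\setminus Z$ centralizes $A$. If $r\notin J$, this holds because $U_r\leq Y$ and $U_r/Z$ is infinite. If $r\in J$, set $L=\langle U^g\mid g\in Q\rangle$. Then $[A,L]\leq Z$, so $[L,L]$ centralizes $A$. The group $\overline L$ contains $\overline U_r$ and $\overline U_{-r}$. By Theorem~\ref{thm:higher}(c), there are $h\in L\cap B$ and $u\in U_r$ such that $x=[u,h]$ lies in $U_r\setminus Z$. This proves the claim.

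Now let $y\in U_s\cap Y_0$. By \eqref{eq:adapted} and Proposition~\ref{prop:key}(iii), the element $x$ inverts $[x,y]$. If $U$ has class $d$, it follows that $[x,y]^{2^d}=1$. By Lemma~\ref{lem:ss}(ii) applied to $Y_0$, there are only finitely many such commutators. But $(U_s\cap Y_0)/Z$ is infinite. Hence $x$ commutes with some element of $U_s\setminus Z$, contradicting Theorem~\ref{thm:higher}(b).
\end{proof}

It remains to pass from null subspaces to singular subspaces.

\begin{theorem}\label{thm:singular}
If $\Delta$ is infinite, then $B$ stabilizes a singular subspace of $V$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:one} and~\ref{prop:higher}, there is a $B$-invariant null subspace $W$. So we may assume that we are in the unitary case. Suppose that $B$ stabilizes no singular subspace.

The map $q$ is additive on $W$, and its kernel is a $B$-invariant subspace, which must be zero. As $B$ preserves $q$, it fixes $W$ pointwise. In the same way, $G$ fixes every $G$-invariant null subspace pointwise.

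Let $0\neq w\in W$. The function $g\mapsto\beta(w,gw)$ is constant on the finitely many double cosets of $B$. So $\beta$ takes only finitely many values on pairs from the orbit $Gw$. If the span of $Gw$ is non-degenerate, then $Gw$ is finite. Otherwise its radical is a $G$-invariant null subspace, which is fixed pointwise.

In both cases, the vectors with a finite $G$-orbit form a non-zero subspace. This subspace is $\Gamma$-invariant, so it equals $V$. Hence $G$ is finite, a contradiction.
\end{proof}

\section{Anisotropic groups}\label{sec:aniso}

We now assume that $V$ has no null subspace. This means that $\Gamma\cong D^\times$ in the linear case, and that $\beta$ is anisotropic in the unitary case. Only finite buildings remain to be excluded.

\begin{theorem}\label{thm:anisotropic}
If $V$ has no null subspace, then no normal subgroup of $\Gamma$ has a non-trivial irreducible spherical BN-pair that is split modulo scalars.
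\end{theorem}
\begin{proof}
Suppose that $G$ has one, and keep Notation~\ref{not}. By Theorem~\ref{thm:singular}, the building $\Delta$ is finite. So $U/Z$ is finite and has finitely many conjugates, and $E/Z$ is finite by Dietzmann's lemma. Let $m=|E/Z|$ and $e=(m^2)!$.

Let $x,y\in E$ and $f=c_t(x)$. Both $E$ and $E^f$ are normal in $G$, so the central subgroup $Z$ has index at most $m^2$ in $EE^f$. By the transfer, $g\mapsto g^e$ is a homomorphism from $EE^f$ to $Z$. It takes the same value at $y$ and $y^f$, so $[f,y]^e=1$. By Lemma~\ref{lem:ss}, $\Gamma$ has no non-trivial unipotent elements. We may therefore replace $e$ by a divisor which is non-zero in $k$. Now Lemma~\ref{lem:diff} shows that
\[ \sigma(x):=x-x^{-1}\ \text{ commutes with $E$, for all } x\in E. \]

We deduce that every $x\in E$ of $2$-power order modulo $Z$ is central in $E$. Suppose first that $\Char k\neq2$. The equality $\sigma(xy)=\sigma(xy)^x=\sigma(yx)$ gives
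\[ xy-yx=y^{-1}x^{-1}-x^{-1}y^{-1}. \]
Substituting $x^{-1}=x-\sigma(x)$ and $y^{-1}=y-\sigma(y)$ turns the right hand side into $yx-xy$. So $E$ is abelian.

Suppose next that $\Char k=2$, and let $x^{2^j}\in Z$. Set $\sigma=\sigma(x)=x^{-1}(x-1)^2$. By Lemma~\ref{lem:ss}(i), we have $V=\ker\sigma\oplus\im\sigma$, and $x=1$ on $\ker\sigma$. Both summands are $E$-invariant. From $x^2=\sigma x+1$ we see that $x^{2^j}-\sigma^{2^j-1}x$ is a polynomial in $\sigma$. Since $\sigma$ is invertible on $\im\sigma$, the element $x$ commutes with $E$ there as well.

On the other hand, $\overline E$ has even order, since the stabilizer in $\overline E$ of a panel acts doubly transitively on that panel. The center of $\overline E$ fixes $C$ by Lemma~\ref{lem:basic} and is normal in $\overline G$, so it is trivial. An involution of $\overline E$ lifts to an element of $2$-power order in $E/Z$, and we have a contradiction.
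\end{proof}

\section{Isotropic groups}\label{sec:iso}

In this section, $V$ is isotropic and $G$ is its elementary group. Let $S$ be the quotient of $G$ by its center.

A normal subgroup of $G$ acts either trivially or chamber-transitively on $\Delta$. The center cannot be transitive, as $B$ is not normal in $G$. So the infinite simple group $S$ acts faithfully on $\Delta$, and $\Delta$ is infinite. We thus have two split BN-pairs of $S$: the given one and the natural one.

For a proper parabolic subgroup $P$ of either BN-pair, we write $R(P)$ for its unipotent radical. This is a nilpotent normal subgroup of $P$. If $P$ is minimal, it is the corresponding conjugate of the splitting. Parts (i) and (ii) of the next lemma are well known; compare \cite[4.4]{BT}.

\begin{lemma}\label{lem:parabolic}
Let $P$ be a proper parabolic subgroup for one of the two BN-pairs.
\begin{enumerate}
\item For all $g\in S$, the subgroup $(P\cap P^g)R(P)$ is parabolic.
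\item If $P$ is not minimal, then this subgroup differs from $P$ for some $g$.
\item Every nilpotent normal subgroup of $P$ lies in all parabolic subgroups contained in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P$ is minimal, then $P\cap P^g$ contains the pointwise stabilizer of an apartment, so $(P\cap P^g)R(P)=P$, and there is nothing more to prove. Otherwise the rank is at least $2$, and Theorem~\ref{thm:higher} applies.

Let $P$ and $P^g$ be the stabilizers of the simplices $F$ and $F'$, and choose an apartment containing both. Let $F''$ be the projection of $F'$ onto $F$. The stabilizer of $F''$ contains $P\cap P^g$ and $R(P)$. It is generated by the pointwise stabilizer of the apartment and the root groups of the roots containing $F''$. If $F$ lies on the wall of such a root, then the root contains $F'$, and its root group lies in $P\cap P^g$. If not, then its root group lies in $R(P)$. This proves (i).

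For (ii), let $P$ be standard of type $J$. Since the diagram is connected, some $s\notin J$ is adjacent to an element of $J$. If $g$ represents the reflection in $s$, then the stabilizer of $F''$ has type $J\cap sJs\neq J$.

For (iii), let $Y$ be a nilpotent normal subgroup of $P$ that is not contained in some minimal parabolic subgroup $P_0\leq P$. Then $YP_0$ contains the stabilizer $P_1$ of a panel, and $Y\cap P_1$ is transitive on this panel. The group induced by $Y\cap P_1$ is a nilpotent normal subgroup of a doubly transitive group, so its center $T$ is a regular normal subgroup. All root groups of the panel are then conjugate under $T$. So they lie in the product of $T$ with one root group, which is sharply $2$-transitive. This contradicts Theorem~\ref{thm:higher}(c).
\end{proof}

\begin{theorem}\label{thm:isotropic}
Let $G$ be the elementary group of an isotropic space, and let $(B,N)$ be a non-trivial irreducible spherical BN-pair of $G$ that is split modulo scalars. Then $B$ is the stabilizer of a chamber of the natural building. In particular, $\Delta$ is $G$-equivariantly isomorphic to the natural building.
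\end{theorem}
\begin{proof}
By Theorem~\ref{thm:singular}, the group $B$ lies in a proper parabolic subgroup for the natural BN-pair. So $S$ has a proper subgroup that is parabolic for both BN-pairs. Let $P$ be minimal with this property.

Suppose that $P$ is not a minimal parabolic subgroup for one of the two BN-pairs. Let $R$ be its unipotent radical for that BN-pair, and $R'$ its unipotent radical for the other one. By Lemma~\ref{lem:parabolic}(i) and (ii), there is a $g\in S$ such that $Q=(P\cap P^g)R$ is parabolic for the first BN-pair and $Q\neq P$. By Lemma~\ref{lem:parabolic}(iii), we have $R'\leq Q$. So $Q$ contains $(P\cap P^g)R'$, and $Q$ is parabolic for the second BN-pair as well. This contradicts the choice of $P$.

Hence the two BN-pairs have the same minimal parabolic subgroups. They therefore have the same parabolic subgroups, and the same building.
\end{proof}

\end{document}
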